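\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Eb}{\bar{\mathrm{E}}}
\newcommand{\Pb}{\bar{\mathbb{P}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\allowdisplaybreaks

\begin{document}
\title{Aligned Images and Kakeya Sets: The Conjecture of Lapidoth, Shamai and Wigger under Finite Differential Entropy, and the Capacity Gain that Survives the Collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lapidoth, Shamai and Wigger conjectured in 2005 that a two antenna transmitter serving two single antenna users has only one degree of freedom (DoF) whenever the fading, given the channel state information at the transmitter (CSIT), has finite differential entropy rate. Davoodi and Jafar proved this under the stronger assumption of bounded densities. We prove the conjecture under its original hypotheses, for any number of users and antennas. We then determine how much multiuser gain survives the collapse. For the $K$ user canonical channel of Davoodi and Jafar, the sum capacity under finite precision CSIT is $\frac12\log P+(K-1)\log\log P+O(1)$. The double logarithm is achieved by constellations derived from Kakeya sets. For two users whose channels are both uncertain, a new outer bound halves its coefficient. For every memoryless instance of the model of Lapidoth et al., the sum capacity is $\frac12\log P+(\frac{\tau}{2}+o(1))\log\log P$, where $\tau$ is the total variation distance between the laws of the two channel directions, as seen by the transmitter. In particular, the gain over serving a single user is bounded if and only if these laws coincide.
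\end{abstract}

\section{Introduction}
A two antenna transmitter that knows the channels of two single antenna receivers can serve both at nearly their interference free rates. Lapidoth, Shamai and Wigger \cite{LSW} asked how much of this gain remains if the channel state information at the transmitter (CSIT) has a fixed precision, which does not improve with the power $P$. They allowed fading with arbitrary memory. Their assumptions were time invariant marginals, finite second moments, and a differential entropy rate, conditioned on the CSIT, that is greater than $-\infty$. For this multiple input single output (MISO) broadcast channel (BC) they proved that the degrees of freedom (DoF) are at most $\frac43$, and conjectured that the true value is $1$. Some hypothesis of this kind is needed, since interference alignment achieves more than one DoF if the channel is known to lie in a generic finite set \cite{GJW,MA}.

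Davoodi and Jafar \cite{DJ} introduced aligned image sets and proved the collapse, for $K$ users, when the unknown coefficients have bounded range and bounded densities. Their theorem also covers densities whose peaks grow with $P$, and the ``PN'' setting of \cite{TJSP}, in which one user's channel is known perfectly. The method has since been extended to unequal channel strengths \cite{DYJ}, to multiple receive antennas \cite{Sumset,MIMO} and to parallel channels \cite{JC}. These works keep the bounded density assumption, and they determine rates up to $o(\log P)$.

Two questions are left. The first is the conjecture as stated. A bound on the peak of a density is a worst case condition, whereas \cite{LSW} assumes only an average. The second is whether additional users raise the sum capacity by more than a constant. The count in \cite{DJ} passes through a harmonic sum, which leaves a term $\log\log P$ for each additional user, and one may suspect that this term is an artifact of the proof. We know of no earlier answer to either question.

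\subsection{Overview of Contribution}
Theorem \ref{th:outer} extends the outer bound of \cite{DJ} to all fading processes with finite second moments and finite differential entropy rate. This proves the conjecture in its original form. Even full information dimension is enough for the collapse.

Theorem \ref{th:canon} shows that the double logarithm is real. It gives the sum capacity of the $K$ user canonical channel of \cite{DJ}, under finite precision CSIT, to within a constant number of bits.

Theorem \ref{th:two} returns to the model of \cite{LSW}, where neither channel is known. Here the aligned images bound is not tight. We improve its second order term by a factor of two, and find the exact coefficient of $\log\log P$ for every memoryless fading law.

Several ingredients come from earlier work. The telescoping of rates and the reduction to functionally dependent inputs are from \cite{DJ}. The pair counting there resembles that of Kaufman \cite{Kaufman} and C\'ordoba \cite{Cordoba}. We replace it with a conditionally independent copy, a standard device for entropy sumset inequalities \cite{Tao}. A related information theoretic approach to projections appears in \cite{LS}. Our constellations adapt the binary digit constructions of Besicovitch (Kakeya) sets \cite{Sawyer,Keich}. That a set can be compressed in some directions and not in others goes back to \cite{Fefferman,Falconer}. The coding scheme of Theorem \ref{th:two}, with a common layer over alternating private layers, is in the spirit of randomized time division \cite{HP}.

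\subsection{Notation}
Logarithms are to base $2$, $[n]=\{1,\dots,n\}$, $|\cdot|$ is the Euclidean norm, and $\lfloor\cdot\rfloor$ is the usual floor, applied entrywise. A time dependent symbol without its time index stands for the whole sequence over $t\in[n]$. Thus $\lfloor G\cdot X\rfloor$ is the sequence of the integers $\lfloor G(t)\cdot X(t)\rfloor$. Bars denote averages over time as well as randomness:
\[
\Eb\,\nu=\frac1n\sum_{t}\E\,\nu(t),\qquad \Pb(\nu\ne0)=\frac1n\sum_t\mathbb{P}(\nu(t)\neq0).
\]
The letter $c$ denotes a finite constant that may change from line to line, and that never depends on $n$, on $P$ or on the code. We assume $P\geq16$ throughout.

\section{The MISO BC under Channel Uncertainty}
\subsection{General Channel Model}
The transmitter has $M$ antennas and there are $K\ge2$ users. User $k$ receives
\begin{equation}
Y_k(t)=G_k(t)\cdot X(t)+Z_k(t),
\end{equation}
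where $X(t),G_k(t)\in\mathbb{R}^M$, and the $Z_k(t)$ are i.i.d.\ $\mathcal N(0,1)$ and independent of everything else. The fading may have any memory. We assume that for some constant $\sigma$,
\begin{equation}\label{eq:mom}
\Eb|G_k|^2\le\sigma^2,\qquad k\in[K].
\end{equation}
The CSIT is a random variable $\T$, jointly distributed with the fading, which is available before transmission starts and may depend on $n$ and $P$. Receiver $k$ knows $\T$ and $G_k$. The other channel vectors would be of no use to it, since they are independent of the messages and of $Y_k$ given $(\T,G_k)$.

\subsection{Canonical Form}
The canonical form of \cite{DJ} is the special case $M=K$ with
\begin{equation}\label{eq:canon}
Y_k(t)=\sum_{j<k}G_{kj}(t)X_j(t)+X_k(t)+Z_k(t),\qquad k\in[K].
\end{equation}
For $K=2$ it describes the PN setting.

\subsection{Messages, Rates, Capacity, DoF}
The messages $W=(W_1,\dots,W_K)$ are independent and uniform, with $H(W_k)=nR_k$, and they are independent of the fading and of $\T$. The input is a function of $(W,\T)$ with $\Eb|X|^2\le P$. The sum capacity $C_\Sigma(P)$ is the supremum of the sum rates for which the average error probability can be made to vanish as $n\to\infty$. The sum DoF are $\mathcal D_\Sigma=\limsup_{P\to\infty}C_\Sigma(P)/(\frac12\log P)$.

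The error probability of user $k$ depends on the fading only through the law of $(\T,G_k)$. In an outer bound we may therefore couple $G_1,\dots,G_K$ as we please, given $\T$.

\subsection{Channel Uncertainty}
For each $k\ge2$, fix a nonempty set $\A_k\subset[M]$ such that $G_{k-1}(t)$ vanishes outside $\A_k$ and the entries of $G_k(t)$ outside $\A_k$ are functions of $\T$. Let $\tilde G_k(t)$ be the restriction of $G_k(t)$ to $\A_k$. The choice $\A_k=[M]$ is always allowed. In the canonical form we take $\A_k=[k-1]$.

\begin{definition}
A sequence $\tilde G$ of $n$ random vectors in $\mathbb R^m$ has \emph{precision at most} $\eta$ if one of the following holds.
\begin{itemize}
\item[(E)] $H(\lfloor\sqrt P\,\tilde G\rfloor\mid\T)\ge n\left(\frac m2\log P-\eta\right)$.
\item[(D)] $\eta\ge0$, and the conditional density of any $l$ of its $nm$ entries, given $\T$ and the remaining entries, is at most $2^{\eta l}$.
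\end{itemize}
\end{definition}

Condition (D) is the bounded density assumption of \cite{DJ,Sumset}, with peak $f_{\max}=2^\eta$. Condition (E) is an average. A cell of side $1/\sqrt P$ has volume $P^{-nm/2}$, so $h(\tilde G|\T)\le H(\lfloor\sqrt P\tilde G\rfloor|\T)-\frac{nm}2\log P$. Hence
\begin{equation}\label{eq:hE}
h(\tilde G\mid\T)\ge-n\eta\quad\Longrightarrow\quad\text{(E) holds for every }P.
\end{equation}

\section{Results}
\begin{theorem}\label{th:outer}
Suppose that for all large $n$ and each $k\ge2$, $\tilde G_k$ has precision at most $\eta_k=\eta_k(P)$. Then
\[
C_\Sigma(P)\le\tfrac12\log P+(K-1)\log\log P+\eta_2+\cdots+\eta_K+c,
\]
where $c$ depends only on $K$, $M$ and $\sigma$.
\end{theorem}

\subsubsection*{The conjecture under its original hypotheses}
Take $K=M=2$ and $\A_2=\{1,2\}$, and let $\T$ consist of the transmitter's channel estimates. The hypotheses of \cite[Theorem 1]{LSW} give (\ref{eq:mom}) and, by (\ref{eq:hE}), a constant $\eta_2$. So $\mathcal D_\Sigma\le1$, as conjectured. Nothing is needed of user 1 beyond a second moment, so its channel may be known perfectly.

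\subsubsection*{Improving CSIT and singular fading laws}
If $\eta_k\le(\frac{\alpha_k}2+o(1))\log P$, then $\mathcal D_\Sigma\le1+\alpha_2+\cdots+\alpha_K$. Under (D) this is the main theorem of \cite{DJ}. Under (E) no density is needed. For example, take $K=2$ in (\ref{eq:canon}), with $\T$ trivial and $G_{21}(t)$ i.i.d.\ of R\'enyi information dimension $\kappa$ \cite{Renyi}. Then $\mathcal D_\Sigma\le2-\kappa$. Equality holds if $G_{21}(t)$ equals a constant with probability $1-\kappa$ and has a bounded density otherwise, as one sees by zero forcing at that constant.

\begin{theorem}\label{th:canon}
In the canonical form (\ref{eq:canon}), suppose that $1/B\le|G_{kj}(t)|\le B$ for a constant $B$. Then, for every fading law,
\[
C_\Sigma(P)\ge\tfrac12\log P+(K-1)\log\log P-c,
\]
where $c$ depends only on $K$ and $B$. Consequently, if the $\eta_k$ are bounded, then
\[
C_\Sigma(P)=\tfrac12\log P+(K-1)\log\log P+O(1).
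\]
\end{theorem}

This applies to all the canonical channels of \cite{DJ} with $\alpha_2=\dots=\alpha_K=0$.

For the last result let $K=M=2$. Put $u(\theta)=(\cos\theta,\sin\theta)$ and write $G_k(t)=\rho_k(t)u(\theta_k(t))$, with $\rho_k(t)\in\mathbb R$ and \emph{direction} $\theta_k(t)\in[0,\pi)$. The channel is \emph{memoryless} if $\T=(T(1),\dots,T(n))$ and the triples $(T(t),G_1(t),G_2(t))$ are i.i.d. In that case we define
\begin{equation}
\tau=\E\left[\sup_{\I\subset[0,\pi)}\big|\mathbb P(\theta_1(1)\in\I\mid T(1))-\mathbb P(\theta_2(1)\in\I\mid T(1))\big|\right]\in[0,1],
\end{equation}
where the supremum is over Borel sets.

\begin{theorem}\label{th:two}
Let $K=M=2$. Suppose that the law of the fading and the CSIT does not depend on $P$, and that $\liminf_n\frac1nh(G_k|\T)>-\infty$ for $k=1,2$.
\begin{itemize}
\item[(a)] With arbitrary memory,
\[
C_\Sigma(P)\le\tfrac12\log P+\tfrac12\log\log P+\log\log\log P+O(1).
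\]
\item[(b)] If the channel is memoryless, then
\[
C_\Sigma(P)=\tfrac12\log P+\left(\tfrac\tau2+o(1)\right)\log\log P,
\]
and more precisely $C_\Sigma(P)\le\frac12\log P+\frac\tau2\log\log P+\tau\log\log\log P+O(1)$.
\end{itemize}
\end{theorem}

\subsubsection*{When does the second user help?}
In (b), each single user capacity is $\frac12\log P+O(1)$. So the gain from serving two users is bounded if and only if $\tau=0$. For instance, it is unbounded for i.i.d.\ Gaussian channel vectors with identity covariance and linearly independent means, even when $\T$ is trivial. Directions with disjoint supports have $\tau=1$, so the coefficient $\frac12$ in (a) cannot be lowered. By Theorem \ref{th:canon}, perfect CSIT for one user can raise it to $1$.

\section{Aligned Images and Kakeya Sets}
This section is informal, and the proofs do not rely on it.

\subsection{A Toy Constellation}
Suppose user 1 sees $X_1$ and user 2 sees $GX_1+X_2$, with $G\in[0,1]$ unknown. Send $N\approx\frac12\log P$ bits $b_j$ to user 1 as
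\[
X_1=\sum_{j<N}2^jb_j,\qquad X_2=-\sum_{j<N}\frac jN\,2^jb_j.
\]
Each bit is zero forced for a different guess of $G$, and user 2 sees $\sum_j(G-\frac jN)2^jb_j$. Whatever $G$ is, some guess $j_0/N$ is within $1/N$ of it. The bits up to $j_0$ would ordinarily spread over an interval of length about $2^{j_0}$, but here they are confined to a length $O(2^{j_0}/N)$. The interference therefore covers a fraction $O(1/N)$ of the signal space, and leaves room for $\log N\approx\log\log P$ bits to user 2. If each codeword is drawn as the line $G\mapsto GX_1+X_2$, this is a Kakeya set: it has lines of all slopes, and their union is small.

\subsection{Sketch of Proof}
In the toy example, codewords that align at user 2 lie at a distance of roughly $2^{j_0}$, and the scale $j_0$ ranges over $N$ values as $G$ varies. The outer bound shows that this is the only source of gain. Pick a random codeword that aligns with the transmitted one, and let $2^d$ be their distance. Describing it costs $d$ bits plus the entropy of $d$. On the other hand, the aligned pair reveals $d$ bits about the channel. The two terms $d$ cancel, and only the entropy of the scale remains.

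When both channels are uncertain, each of the two messages has such a scale, and the gain is at most the smaller of the two entropies. A message whose scale is large occupies the lowest signal levels. Both messages cannot do so at once, so one of them has a large scale at most about half of the time. This gives the factor $\frac12$. Finally, nothing is gained at the times when the two directions can be coupled to agree, which gives the factor $\tau$.

\section{Proof of Theorem \ref{th:outer}}
In this section $c$ depends only on $K$, $M$ and $\sigma$.
\begin{enumerate}
\item {\bf Deterministic Outputs}\\
We work with the integer outputs $S_k=\lfloor G_k\cdot X\rfloor$. The following standard facts are proved in Appendix \ref{app}.

\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[(i)] Every sequence $\nu$ of $n$ integer valued random variables satisfies $H(\nu)\le n\left(\Pb(\nu\ne0)\log(1+\Eb|\nu|)+4\right)$.
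\item[(ii)] For codes with vanishing error probability, $H(W_k|\T,G_k,S_k)\le n$ for all large $n$.
\item[(iii)] If $\xi$ is a real random variable with finite range and $Z\sim\mathcal N(0,1)$ is independent of it, then $|I(\xi;\xi+Z)-H(\lfloor\xi\rfloor)|\le c$, with $c$ absolute.
\end{itemize}
\end{lemma}

By Cauchy--Schwarz, $\Eb|S_k|\le\sigma\sqrt P+1$. Therefore
\begin{equation}\label{eq:HS}
H(S_k)\le n\left(\Pb(S_k\neq0)\,\tfrac12\log P+c\right).
\end{equation}

\item {\bf An Aligned Copy and its Scale}\\
Let $U$ be side information that includes $\T$, and let $V$ take finitely many values for each value of $U$. Let $X$ be a function of $(V,U)$ with $\Eb|X|^2\le P$. Let $G$ be a sequence of channel vectors that satisfies (\ref{eq:mom}) and is independent of $(V,U)$ given $\T$. Assume that its entries outside a set $\A$ of $m$ antennas are functions of $\T$, and that its restriction $\tilde G$ to $\A$ has precision at most $\eta$. Put $S=\lfloor G\cdot X\rfloor$.

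Draw $V'$ as a conditionally independent copy of $V$ given $(U,G,S)$, and let $X'$ be the input that corresponds to $(V',U)$. Let $\Delta(t)$ be the restriction of $X'(t)-X(t)$ to $\A$, and define the \emph{scale}
\[
d(t)=\left\lceil\log\max(1,|\Delta(t)|)\right\rceil.
\]

\begin{lemma}\label{lem:copy}
In this setting,
\begin{gather}
\Eb d\le\tfrac12\log P+3,\qquad H(d)\le n(\log\log P+c),\label{eq:scale}\\
H(V|U,G,S)\le H(V'|V,U)-n\Eb d+n(\eta+c).\label{eq:copy}
\end{gather}
Moreover, let $r\geq0$ be an integer, and let $A$ be any random sequence of vectors that vanish outside $\A$, with $\Eb|A|^2\le\sigma^2$. Then
\begin{equation}\label{eq:count}
H\left(\lfloor2^{-r}A\cdot X'\rfloor\mid V,U,A\right)\le H(d)+n\Eb(d-r)^++cn.
\end{equation}
\end{lemma}

{\it Proof.} The tuples $(V',U,G,S)$ and $(V,U,G,S)$ have the same law. Hence $\lfloor G\cdot X'\rfloor=S$ and $\Eb|\Delta|^2\le4P$. Jensen's inequality gives $\Eb d\le1+\log(1+2\sqrt P)$, and Lemma \ref{lem:basic}(i) completes (\ref{eq:scale}).

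For (\ref{eq:count}), condition also on $d$, at a cost of $H(d)$. The $t$th entry then differs from the known integer $\lfloor2^{-r}A(t)\cdot X(t)\rfloor$ by at most $1+|A(t)|2^{d(t)-r}$. So it takes at most $(3+2|A(t)|)2^{(d(t)-r)^+}$ values. Take logarithms and average.

For (\ref{eq:copy}), use the conditional independence of $V$ and $V'$, and then the fact that $S$ is a function of $(V,U,G)$:
\[
H(V|U,G,S)=H(V'|V,U,G,S)=H(V'|V,U)-I(V';G|V,U).
\]
It remains to show that
\begin{equation}\label{eq:reveal}
I(V';G|V,U)\ge n\Eb d-n(\eta+c).
\end{equation}
Put $\Omega=(V,V',U)$. Since the two images agree,
\begin{equation}\label{eq:align}
|\tilde G(t)\cdot\Delta(t)+\beta(t)|<1,\qquad t\in[n],
\end{equation}
where $\beta(t)$ collects the antennas outside $\A$. Both $\Delta$ and $\beta$ are functions of $\Omega$. When $d(t)\ge1$, let $i(t)$ be the first index of an entry of $\Delta(t)$ of largest magnitude, and note that $2^{d(t)}\le2|\Delta(t)|$. Given $\Omega$ and the other entries of $\tilde G(t)$, condition (\ref{eq:align}) confines entry $i(t)$ to an interval of length at most $4\sqrt m\,2^{-d(t)}$.

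Suppose (D) holds, and fix the value of $\Omega$. Under the law of $\tilde G$ given $\T$, the set described by (\ref{eq:align}) has probability at most
\[
\prod_{t:\,d(t)\ge1}2^\eta\,4\sqrt m\,2^{-d(t)}\le(2^\eta\,4\sqrt m)^n\,2^{-\sum_td(t)}.
\]
The law of $\tilde G$ given $\Omega$ is supported on this set. Its relative entropy from the former law is thus at least $\sum_td(t)-n(\eta+c)$. The former law is also the law of $\tilde G$ given $(V,U)$, so averaging over $\Omega$ gives (\ref{eq:reveal}).

Suppose (E) holds, and put $\Gamma=\lfloor\sqrt P\tilde G\rfloor$. Then
\begin{equation}\label{eq:Gamma}
I(V';G|V,U)\ge H(\Gamma|\T)-H(\Gamma|\Omega).
\end{equation}
We bound $H(\Gamma(t)|\Omega)$ by an expected description length. The distribution $q(l)\propto2^{-|l|/\sqrt P}$ on $\mathbb Z$ satisfies $-\log q(l)\le\frac12\log P+|l|/\sqrt P+c$. Use it to describe all $m$ entries of $\Gamma(t)$ if $d(t)=0$, and all entries except $i(t)$ otherwise. In the second case the other entries of $\tilde G(t)$ are now known to within $1/\sqrt P$. By (\ref{eq:align}) and the choice of $i(t)$, the last entry of $\tilde G(t)$ lies in a known interval of length $4\sqrt m\,2^{-d(t)}+(m-1)/\sqrt P$. So the last entry of $\Gamma(t)$ takes at most
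\[
4\sqrt{mP}\,2^{-d(t)}+m+1\le c\sqrt P\,2^{-d(t)}\left(1+|\Delta(t)|/\sqrt P\right)
\]
values. Altogether,
\[
H(\Gamma(t)|\Omega)\le\tfrac m2\log P-\E d(t)+c\left(1+\E|G(t)|+\E|\Delta(t)|/\sqrt P\right).
\]
Summing over $t$ gives $H(\Gamma|\Omega)\le n(\frac m2\log P-\Eb d+c)$. With (E) and (\ref{eq:Gamma}), this proves (\ref{eq:reveal}). \hfill$\Box$

\item {\bf Bounding a Difference of Entropies}

\begin{lemma}\label{lem:diff}
Let $U$ include $\T$. Let $X$ be a function of $U$ and of a random variable with finite range, with $\Eb|X|^2\le P$. Let $G$, $\A$ and $\eta$ be as in Step 2, with $G$ independent of $(X,U)$ given $\T$. Let $A$ be a function of $U$ whose vectors vanish outside $\A$, with $\Eb|A|^2\le\sigma^2$. Then
\[
H(\lfloor A\cdot X\rfloor\mid U)-H(\lfloor G\cdot X\rfloor\mid U,G)\le n(\log\log P+\eta+c).
\]
\end{lemma}

{\it Proof.} Put $V=\lfloor A\cdot X\rfloor$ and $S=\lfloor G\cdot X\rfloor$. As in \cite{DJ}, we first make $X$ a function of $V$. Given $U$, draw for each possible value $v$ a sample $F(v)$ from the law of $X$ given $U$ and $V=v$, independently of $(V,G)$. Replacing $X$ by $F(V)$ changes neither $V$ nor the joint law of $(U,X,G)$.

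Let $U^*=(U,F)$. Then $H(V|U)=H(V|U^*,G)$ and $H(S|U,G)\ge H(S|U^*,G)$. Since $S$ is now a function of $(V,U^*,G)$, the difference in the lemma is at most $H(V|U^*,G,S)$. Apply Lemma \ref{lem:copy} with side information $U^*$. We have $V'=\lfloor A\cdot X'\rfloor$, so (\ref{eq:count}) with $r=0$ gives $H(V'|V,U^*)\le H(d)+n\Eb d+cn$. By (\ref{eq:copy}),
\[
H(V|U^*,G,S)\le H(d)+n(\eta+c),
\]
and (\ref{eq:scale}) finishes the proof. \hfill$\Box$

\item {\bf Adding the Rates}\\
Take $G_1,\dots,G_K$ to be independent given $\T$. Write $\mathcal G=(\T,G_1,\dots,G_K)$ and $W_{\ge k}=(W_k,\dots,W_K)$. By Lemma \ref{lem:basic}(ii),
\[
nR_k\le I(W_k;S_k|W_{\ge k+1},\mathcal G)+n=H(S_k|W_{\ge k+1},\mathcal G)-H(S_k|W_{\ge k},\mathcal G)+n.
\]
Summing over $k$,
\[
n\sum_kR_k\le H(S_K)+\sum_{k=2}^K\big[H(S_{k-1}|W_{\ge k},\mathcal G)-H(S_k|W_{\ge k},\mathcal G)\big]+Kn.
\]
The first term is bounded by (\ref{eq:HS}). To the $k$th bracket apply Lemma \ref{lem:diff} with $U=(W_{\ge k},\T,(G_j)_{j\ne k})$, $A=G_{k-1}$ and $G=G_k$. This proves the theorem. \hfill$\Box$
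\end{enumerate}

\section{Proof of Theorem \ref{th:canon}}
The outer bound is Theorem \ref{th:outer}, so we prove the inner bound. Here $c$ depends only on $K$ and $B$, and we may assume that $P$ is large.
\begin{enumerate}
\item {\bf The Constellation}\\
Let $N$ be the largest integer for which $J=(K-1)N$ satisfies $K(1+2B)^24^J\le P$. Then $J\ge\frac12\log P-c$ and $\log N\ge\log\log P-c$. User 1 has independent uniform bits $b_0,\dots,b_{J-1}$. For $k\geq2$ put $n_k=(k-2)N$, and let user $k$ have an independent symbol $V_k$ that is uniform on $[0,2^{n_k+N}]$. With $g_i=4Bi/N-2B$, send
\[
X_1=\sum_{j=0}^{J-1}2^jb_j,\qquad X_k=V_k-\sum_{i=0}^{N-1}g_i\,2^{n_k+i}\,b_{n_k+i}.
\]
Since $|X_k|\le(1+2B)2^{n_k+N}$, every symbol satisfies the power constraint. By Lemma \ref{lem:basic}(iii), $I(X_1;Y_1)\ge J-c$.

Fix $k\ge2$ and any admissible value of the channel vector of user $k$. With $g=G_{k1}$,
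\begin{equation}\label{eq:Yk}
Y_k=V_k+g\sum_{j\ge n_k+N}2^jb_j+\sum_{i=0}^{N-1}(g-g_i)2^{n_k+i}b_{n_k+i}+Q_k+Z_k,
\end{equation}
where $Q_k=g\sum_{j<n_k}2^jb_j+\sum_{l=2}^{k-1}G_{kl}X_l$. The term $Q_k$ involves only $V_2,\dots,V_{k-1}$ and the bits of index less than $n_k$, and $|Q_k|\le c2^{n_k}$.

\item {\bf The Received Signal Fills the Signal Space}\\
The first two terms of (\ref{eq:Yk}) are independent of the others. Their sum is an equal mixture of $2^{J-n_k-N}$ uniform laws on intervals of length $2^{n_k+N}$. Since $|g|\ge1/B$, no point lies in more than $B+1$ of these intervals. The density of the sum is therefore at most $(B+1)2^{-J}$, and
\[
h(Y_k)\ge J-c.
\]

\item {\bf The Interference Does Not}\\
Let $i_0=\lfloor N(g+2B)/(4B)\rfloor$, so that $N/4-1\le i_0\le3N/4$. For $i\le i_0$ we have $0\le g-g_i\le4B(i_0-i+1)/N$. Hence
\[
\sum_{i\le i_0}|g-g_i|\,2^{n_k+i}\le16B\,2^{n_k+i_0}/N.
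\]
Also $2^{n_k}\le c2^{n_k+i_0}/N$, since $i_0\ge N/4-1$. So, given $V_k$ and the bits of index greater than $n_k+i_0$, the standard deviation of $Y_k$ is at most $c2^{n_k+i_0}/N$. There are fewer than $J-n_k-i_0$ such bits, and thus
\[
h(Y_k|V_k)\le(J-n_k-i_0)+\log(2^{n_k+i_0}/N)+c=J-\log N+c.
\]
We conclude that $I(V_k;Y_k)\ge\log N-c$ for every value of the channel vector.

\item {\bf Coding}\\
Give the users independent random codebooks, with i.i.d.\ letters distributed as $(b_j)_j$ for user 1 and as $V_k$ for user $k\geq2$. Each receiver treats the other users' symbols as noise. Given the fading realization, its information densities are independent over time, and their means obey the bounds above. For fixed $P$ their variances are bounded uniformly, because the inputs and coefficients are bounded and the noise is Gaussian. By Chebyshev's inequality, threshold decoding achieves $R_1=J-c$ and $R_k=\log N-c$, with an ensemble error probability that vanishes uniformly over the realizations. So these rates are achievable under every fading law, and their sum is as claimed. \hfill$\Box$
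\end{enumerate}

\section{Proof of Theorem \ref{th:two}}
In this section $c$ may depend on the channel law, and $P$ is large.

\subsection{Outer Bounds}
Both outer bounds follow from one lemma, which allows side information and silent time slots.

\begin{lemma}\label{lem:two}
Let $W=(W_1,W_2)$ have finite range and let $U$ include $\T$. Let $X$ be a function of $(W,U)$ with $\Eb|X|^2\le P$. Suppose that for $k=1,2$ the sequence $G_k$ satisfies (\ref{eq:mom}), has precision at most $c$, and is independent of $(W,U)$ given $\T$. Suppose also that $H(W_k|U,G_k,S_k)\le cn$, where $S_k=\lfloor G_k\cdot X\rfloor$. Let $\chi(t)\in\{0,1\}$ be functions of $U$ such that $X(t)=0$ whenever $\chi(t)=0$, and put $\lambda=\Eb\chi$. Then
\[
H(W|U)\le\lambda n\left(\tfrac12\log P+\tfrac12\log\log P+\log\log\log P\right)+cn.
\]
\end{lemma}

\begin{enumerate}
\item {\bf The Two Ambiguities}\\
Define $D_1=H(W_1|W_2,U,G_2,S_2)$ and $D_2=H(W_2|W_1,U,G_1,S_1)$. By hypothesis,
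\begin{equation}\label{eq:amb}
H(W|U,G_2,S_2)\le D_1+cn,\qquad H(W|U,G_1,S_1)\le D_2+cn.
\end{equation}
Together with (\ref{eq:HS}) and $H(W|U)=H(W|U,G_k)$, this gives
\begin{equation}\label{eq:minD}
H(W|U)\le\tfrac{\lambda n}2\log P+\min(D_1,D_2)+cn.
\end{equation}
Apply Lemma \ref{lem:copy} with $V=W_1$, side information $(W_2,U)$, $G=G_2$ and $\A=\{1,2\}$. Call the resulting copy $W_1'$, its input $X'$ and its scale $d_1$. Define $d_2$ in the same way with the users exchanged. Both scales vanish when $\chi(t)=0$.

\item {\bf Ambiguity at a Coarser Resolution}\\
For $j\in\{1,2\}$ and an integer $r\ge0$, let $\Omega_{j,r}=(U,G_j,\lfloor2^{-r}G_j\cdot X\rfloor)$. We claim that
\begin{equation}\label{eq:coarse}
\begin{aligned}
H(W_1|W_2,\Omega_{j,r})&\ge D_1-H(d_1)+n\Eb\min(d_1,r)-cn,\\
H(W_2|W_1,\Omega_{j,r})&\ge D_2-H(d_2)+n\Eb\min(d_2,r)-cn.
\end{aligned}
\end{equation}
Let $A$ be a fresh draw from the law of $G_j$ given $\T$, independent of everything else given $\T$. Then $(W_1',W_2,U,A)$ has the same law as $(W_1,W_2,U,G_j)$. With $S'=\lfloor2^{-r}A\cdot X'\rfloor$,
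\begin{align*}
H(W_1|W_2,\Omega_{j,r})&=H(W_1'|W_2,U,A,S')\\
&\ge H(W_1'|W,U)-H(S'|W,U,A)\\
&\ge\big[D_1+n\Eb d_1\big]-\big[H(d_1)+n\Eb(d_1-r)^+\big]-cn.
\end{align*}
The last line uses (\ref{eq:copy}) and (\ref{eq:count}). This is the first claim, and the second is symmetric.

Take $r=0$, with $j=1$ in the first claim and $j=2$ in the second. The left sides are then at most $cn$, so
\begin{equation}\label{eq:DH}
D_k\le H(d_k)+cn,\qquad k=1,2.
\end{equation}

\item {\bf The Two Messages Share the Lowest Levels}\\
Now take $j=2$ in both claims, and $r=\lceil(\log\log P)^2\rceil$. Given $\Omega_{2,r}$, the output $S_2(t)$ takes at most $2^r$ values if $\chi(t)=1$, and is zero otherwise. By (\ref{eq:amb}),
\[
H(W_1|W_2,\Omega_{2,r})+H(W_2|W_1,\Omega_{2,r})\le H(W|\Omega_{2,r})\le\lambda nr+D_1+cn.
\]
Insert (\ref{eq:coarse}), and use (\ref{eq:scale}) and $D_2\ge0$. This yields
\[
\Eb\min(d_1,r)+\Eb\min(d_2,r)\le\lambda r+2\log\log P+c.
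\]
So the fractions $p_k=\Pb(d_k\ge r)$ satisfy
\begin{equation}\label{eq:p}
p_1+p_2\le\lambda+\frac c{\log\log P}.
\end{equation}

\item {\bf Entropy of the Scales}\\
Apply Lemma \ref{lem:basic}(i) to $d_k1\{d_k\ge r\}$ and to $d_k1\{d_k<r\}$. These are nonzero with average probabilities $p_k$ and at most $\lambda-p_k$, respectively. Hence
\[
H(d_k)\le n\big(p_k\log\log P+(\lambda-p_k)\log r+c\big).
\]
For large $P$ we have $\log r\le\log\log P$, so (\ref{eq:p}) gives
\[
H(d_1)+H(d_2)\le n(\lambda\log\log P+\lambda\log r+c).
\]
Since $\log r\le2\log\log\log P+1$, Lemma \ref{lem:two} follows from (\ref{eq:minD}) and (\ref{eq:DH}). \hfill$\Box$

\item {\bf Arbitrary Memory}\\
Take $U=\T$ and $\chi\equiv1$. The hypotheses of Lemma \ref{lem:two} hold by (\ref{eq:hE}) and Lemma \ref{lem:basic}(ii), and $H(W|U)=n(R_1+R_2)$. This proves part (a).

\item {\bf Coupling the Directions in the Memoryless Case}\\
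Independently for each $t$, draw $(\theta_1(t),\theta_2(t))$ from a maximal coupling of their laws given $T(t)$. Then draw each $\rho_k(t)$ from its law given $(T(t),\theta_k(t))$. The indicator $\chi(t)=1\{\theta_1(t)\ne\theta_2(t)\}$ has mean $\tau$. Let $\Theta$ list the common directions at the times with $\chi(t)=0$, and define
\[
S_0(t)=(1-\chi(t))\lfloor u(\theta_1(t))\cdot X(t)\rfloor,\qquad\T^*=(\T,\chi),\qquad U=(\T^*,\Theta,S_0).
\]
The messages are independent of $(\T^*,\Theta)$, so Lemma \ref{lem:basic}(i) gives
\begin{equation}\label{eq:common}
n(R_1+R_2)\le H(S_0)+H(W|U)\le\tfrac{(1-\tau)n}2\log P+cn+H(W|U).
\end{equation}

We apply Lemma \ref{lem:two} with CSIT $\T^*$, input $X^*(t)=\chi(t)X(t)$, and the following channels $G_k^*$. If $\chi(t)=1$, put $G_k^*(t)=G_k(t)$. If $\chi(t)=0$, let $G_k^*(t)$ be a fresh draw from the law of $G_k(t)$ given $T(t)$ and $\chi(t)=0$. Then $G_k^*$ is independent of $(W,U)$ given $\T^*$. Also $(\T^*,G_k^*)$ has the same law as $(\T^*,G_k)$. So (\ref{eq:mom}) holds, and $h(G_k^*|\T^*)\ge h(G_k|\T)-n$ bounds the precision by a constant.

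It remains to check the decoding hypothesis for $S_k^*=\lfloor G_k^*\cdot X^*\rfloor$. Let $\rho_k^0$ list the $\rho_k(t)$ at the times with $\chi(t)=0$. It is independent of $(W,U,G_k^*)$ given $(\T^*,\Theta)$, so
\[
H(W_k|U,G_k^*,S_k^*)=H(W_k|U,G_k^*,S_k^*,\rho_k^0).
\]
The conditioning on the right determines $\T$ and $G_k$, and it determines $S_k(t)$ whenever $\chi(t)=1$. When $\chi(t)=0$, it leaves at most $|G_k(t)|+2$ values for $S_k(t)$, because $S_0(t)$ is known. The right side is therefore at most
\[
H(W_k|\T,G_k,S_k)+n\Eb\log(|G_k|+2)\le cn.
\]
Lemma \ref{lem:two} with $\lambda=\tau$ and (\ref{eq:common}) now give the outer bound in part (b). \hfill$\Box$
\end{enumerate}

\subsection{Inner Bound}
A \emph{constellation} is a random vector $\Xi\in\mathbb R^2$ that is a function of $N$ independent uniform bits. We call it \emph{admissible} if $|\Xi|^2\le P/4$ and $N\le\log P$. For $g\in\mathbb R^2$, put $\Phi_\Xi(g)=H(\lfloor g\cdot\Xi\rfloor)$.

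We record three facts. First, for real $y$ and $\rho\neq0$, each of $\lfloor y\rfloor$ and $\lfloor\rho y\rfloor$ determines the other up to $2+\max(|\rho|,1/|\rho|)$ values. Hence
\begin{equation}\label{eq:mag}
|\Phi_\Xi(\rho u)-\Phi_\Xi(u)|\le2+\big|\log|\rho|\big|.
\end{equation}
Second, if $G\in\mathbb R^2$ has finite second moment and finite differential entropy, then $\E\big|\log|G|\big|<\infty$. Indeed, comparison with the density $e^{-|x|}/(2\pi|x|)$ gives $h(G)\le\log(2\pi)+\E\log|G|+\E|G|\log e$. Third, conditioning such a $G$ on an event of positive probability keeps its differential entropy finite. This is because, under a second moment, finiteness is equivalent to $\int f\log^+f<\infty$ for the density $f$.

\begin{lemma}\label{lem:const}
There is a countable family of constellations, containing $0$, with the following property. Let $G_1,G_2\in\mathbb R^2$ have finite second moments and finite differential entropies. Let $\tau_0$ be the total variation distance between the laws $\mu_1,\mu_2$ of their directions. For every $\epsilon>0$ and all large $P$, the family has an admissible member $\Xi$ with
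\[
\E\,\Phi_\Xi(G_1)-\E\,\Phi_\Xi(G_2)\ge(\tau_0-\epsilon)\log\log P.
\]
\end{lemma}

\begin{enumerate}
\item {\bf The Constellation}\\
We may assume $\epsilon<\tau_0$, since otherwise $\Xi=0$ works. The laws $\mu_k$ have no atoms. So there is a finite union $\I\subset(0,\pi)$ of disjoint closed intervals with rational endpoints such that $\mu_2(\I)-\mu_1(\I)>\tau_0-\epsilon/2$. Let $\I^+$ be the open $\delta$-neighborhood of $\I$, and let $\I^-$ consist of the points of $\I$ at distance at least $\delta$ from its boundary. Fix a rational $\delta\in(0,1)$ so small that $\I\subset[\delta,\pi-\delta]$ and
\begin{equation}\label{eq:sets}
\mu_2(\I^-)-\mu_1(\I^+)>\tau_0-\epsilon/2.
\end{equation}
Constants may now depend on $\I$ and $\delta$. Let $\ell$ be the total length of $\I$, and put $s=\sin\delta$. For $j\in[N]$, let $\phi_j$ be the smallest point for which $\I\cap[0,\phi_j]$ has length $j\ell/N$. Define
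\[
\Xi=\sum_{j=1}^Nb_j\,a_j\,(-\sin\phi_j,\cos\phi_j),\qquad a_j=2^je^{\phi_j/s}/s,
\]
where the $b_j$ are the bits. The triples $(\I,\delta,N)$ form a countable set. Since $|\Xi|\le2^{N+1}e^{\pi/s}/s$, the constellation is admissible for some $N=\frac12\log P-O(1)$. Its image in the direction $\theta$ is
\[
u(\theta)\cdot\Xi=\sum_jb_ja_j\sin(\theta-\phi_j),
\]
and $\Phi_\Xi\le N$ everywhere.

\item {\bf No Alignment outside $\I^+$}\\
Let $\theta\in[0,\pi)\setminus\I^+$ and $\gamma_j=|\sin(\theta-\phi_j)|$. Then $\gamma_j\ge s$ and $|\gamma_{j+1}-\gamma_j|\le\phi_{j+1}-\phi_j$. So $\gamma_j/\gamma_{j+1}\le e^{(\phi_{j+1}-\phi_j)/s}$, which gives $a_{j+1}\gamma_{j+1}\ge2a_j\gamma_j$. By induction,
\[
a_j\gamma_j-\sum_{i<j}a_i\gamma_i\ge a_1\gamma_1\ge1.
\]
Distinct bit strings therefore have images at least $1$ apart, and $\Phi_\Xi(u(\theta))=N$.

\item {\bf Alignment on $\I^-$}\\
Let $\theta\in\I^-$, and let $j_0$ be the largest index with $\phi_{j_0}\le\theta$. Since $[\theta-\delta,\theta]\subset\I$, we have $j_0\ge\delta N/\ell-1$. For the same reason, $\theta-\phi_{j_0-i}\le(i+1)\ell/N$ whenever $(i+1)\ell/N\le\delta$. Using $|\sin|\le1$ for the other $i$, we get
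\[
|\sin(\theta-\phi_{j_0-i})|\le\frac{(i+1)\ell}{\delta N},\qquad0\le i<j_0.
\]
The bits $b_1,\dots,b_{j_0}$ thus move the image within an interval of length $c2^{j_0}/N$. For large $N$ we have $2^{j_0}\ge N$, and so
\[
\Phi_\Xi(u(\theta))\le N-j_0+\log(c2^{j_0}/N+2)\le N-\log\log P+c.
\]

\item {\bf Averaging over the Channels}\\
Step 3 and (\ref{eq:mag}) give
\[
\E\,\Phi_\Xi(G_2)\le N-\mu_2(\I^-)\log\log P+c.
\]
If $\mu_1(\I^+)>0$, let $G$ be $G_1$ conditioned on having its direction in $\I^+$. Apply Lemma \ref{lem:diff} with $n=1$, trivial side information, $X=\Xi$ and $A=u(0)$. Since $0\notin\I^+$, Step 2 gives $\Phi_\Xi(u(0))=N$, and we obtain $\E\,\Phi_\Xi(G)\ge N-\log\log P-c$. Using Step 2 and (\ref{eq:mag}) for the directions outside $\I^+$,
\[
\E\,\Phi_\Xi(G_1)\ge N-\mu_1(\I^+)\log\log P-c.
\]
Lemma \ref{lem:const} now follows from (\ref{eq:sets}). \hfill$\Box$

\item {\bf Adapting to the CSIT}\\
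For almost every value $z$ of $T(1)$, the conditional laws of $G_1(1)$ and $G_2(1)$ satisfy the hypotheses of Lemma \ref{lem:const}. Let $\tau(z)$ be the corresponding distance, so that $\E\,\tau(T(1))=\tau$. Let $\Psi_P(z)$ be the supremum of
\[
\E\big[\Phi_\Xi(G_1(1))-\Phi_\Xi(G_2(1))\mid T(1)=z\big]
\]
over the admissible members of the family. This function is measurable and lies in $[0,\log P]$. Moreover, $\liminf_P\Psi_P(z)/\log\log P\ge\tau(z)$. Enumerate the family, and let $\Xi_1(z)$ be the first admissible member that comes within $1$ of the supremum. Define $\Xi_2(z)$ likewise with the users exchanged, and put $f_{jk}=\E\,\Phi_{\Xi_j(T(1))}(G_k(1))$. By Fatou's lemma,
\begin{equation}\label{eq:f}
\min(f_{11}-f_{12},\,f_{22}-f_{21})\ge(\tau-o(1))\log\log P.
\end{equation}

\item {\bf Coding}\\
Split $W_1$ into a common and a private part, and let $W_2$ be private. The common part uses a random codebook with i.i.d.\ letters $X_0(t)\sim\mathcal N(0,\frac P8I_2)$, over all time slots. The private message of user $j$ uses a random codebook of uniform bit strings, over the slots $t\equiv j\pmod2$. In those slots we send
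\[
X(t)=X_0(t)+\Xi_j(T(t)),
\]
where the constellation is evaluated at the current bit string. The ensemble average of the power is at most $P/2$, so at least half of the ensemble meets the power constraint.

Both receivers decode the common part, treating the private symbols as noise. Receiver $j$ then subtracts it and decodes its private message. Over pairs of slots these are memoryless channels whose state is known to the receiver. In a slot of user $j$ we have $h(Y_k|G_k,T)\ge\frac12\log P+\E\log|G_k|-c$. By Lemma \ref{lem:basic}(iii), also $h(Y_k|X_0,G_k,T)\le f_{jk}+c$. So the common rate
\[
\tfrac12\log P-\tfrac12\max_{k}(f_{1k}+f_{2k})-c
\]
is achievable. Again by Lemma \ref{lem:basic}(iii), so are the private rates $\frac12f_{jj}-c$. Any negative rate is replaced by zero. The sum is at least
\[
\tfrac12\log P+\tfrac12\min(f_{11}-f_{12},\,f_{22}-f_{21})-c.
\]
With (\ref{eq:f}), this completes the proof of Theorem \ref{th:two}. \hfill$\Box$
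\end{enumerate}

\section{Discussion}
The collapse of DoF needs only the entropy condition of \cite{LSW}. It does not, however, reduce the sum capacity to that of one user plus a constant. A transmitter that cannot zero force a whole codeword can still zero force each of its digits for a different channel, and up to a constant this is optimal in the canonical model. The gain grows very slowly and our constants are not optimized, so we make no claim about its size at practical power levels.

Some questions remain open. Theorem \ref{th:two} determines the second order term, but for $\tau>0$ it does not give a constant gap, and we do not know whether the term $\log\log\log P$ in its outer bounds can be removed. We have also not determined the coefficient of $\log\log P$ when every channel is uncertain and there are more than two users or antennas. Finally, like \cite{LSW}, we have treated real channels only.

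\appendix
\section{Proof of Lemma \ref{lem:basic}}\label{app}
(i) The geometric law maximizes entropy on the nonnegative integers for a given mean. Allowing one bit for the sign, every integer valued $\xi$ has $H(\xi)\le\log(1+\E|\xi|)+\log(2e)$. Apply this conditionally on $\xi\ne0$, an event of probability $p$, to get
\[
H(\xi)\le1+p\log(1+\E|\xi|/p)+p\log(2e)\le p\log(1+\E|\xi|)+4.
\]
Now let $\xi$ be the value of $\nu$ at an independent uniform time. By subadditivity and concavity, $H(\nu)\le nH(\xi)$.

(ii) We have
\[
H(W_k|\T,G_k,S_k)\le H(W_k|\T,G_k,Y_k)+I(W_k;Y_k|\T,G_k,S_k).
\]
The first term is $o(n)$ by Fano's inequality. Each $Y_k(t)-S_k(t)$ is the sum of $Z_k(t)$ and an independent variable in $[0,1)$, so its variance is at most $2$. The second term is therefore at most $h(Y_k-S_k)-h(Z_k)\le n/2$.

(iii) Put $Y=\xi+Z$. As in (ii), $I(\xi;Y)\le H(\lfloor\xi\rfloor)+I(\xi;Y\mid\lfloor\xi\rfloor)\le H(\lfloor\xi\rfloor)+\frac12$. In the other direction, $I(\xi;Y)\ge H(\lfloor\xi\rfloor)-H(\lfloor Y\rfloor-\lfloor\xi\rfloor)$. The last entropy is bounded by (i), since $|\lfloor Y\rfloor-\lfloor\xi\rfloor|\le|Z|+1$. \hfill$\Box$

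\begin{thebibliography}{99}
\bibitem{LSW} A. Lapidoth, S. Shamai and M. Wigger, ``On the capacity of fading MIMO broadcast channels with imperfect transmitter side-information,'' \emph{Allerton Conference}, 2005. arXiv:cs/0605079.
\bibitem{GJW} T. Gou, S. A. Jafar and C. Wang, ``On the degrees of freedom of finite state compound wireless networks,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, 2011.
\bibitem{MA} M. A. Maddah-Ali, ``On the degrees of freedom of the compound MISO broadcast channels with finite states,'' \emph{IEEE ISIT}, 2010.
\bibitem{DJ} A. Gholami Davoodi and S. A. Jafar, ``Aligned image sets under channel uncertainty: Settling a conjecture by Lapidoth, Shamai and Wigger on the collapse of degrees of freedom under finite precision CSIT,'' arXiv:1403.1541, 2014. Journal version in \emph{IEEE Trans. Inf. Theory}, vol. 62, 2016.
\bibitem{TJSP} R. Tandon, S. A. Jafar, S. Shamai and H. V. Poor, ``On the synergistic benefits of alternating CSIT for the MISO broadcast channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, 2013.
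\bibitem{DYJ} A. Gholami Davoodi, B. Yuan and S. A. Jafar, ``GDoF of the MISO BC: Bridging the gap between finite precision and perfect CSIT,'' arXiv:1602.02203.
\bibitem{Sumset} A. Gholami Davoodi and S. A. Jafar, ``Sum-set inequalities from aligned image sets: Instruments for robust GDoF bounds,'' arXiv:1703.01168.
\bibitem{MIMO} A. Gholami Davoodi and S. A. Jafar, ``Degrees of freedom region of the $(M,N_1,N_2)$ MIMO broadcast channel with partial CSIT: An application of sum-set inequalities based on aligned image sets,'' \emph{IEEE Trans. Inf. Theory}, vol. 66, 2020.
\bibitem{JC} H. Joudeh and B. Clerckx, ``On the separability of parallel MISO broadcast channels under partial CSIT: A degrees of freedom region perspective,'' arXiv:1905.01283.
\bibitem{Kaufman} R. Kaufman, ``On Hausdorff dimension of projections,'' \emph{Mathematika}, vol. 15, 1968.
\bibitem{Cordoba} A. C\'ordoba, ``The Kakeya maximal function and the spherical summation multipliers,'' \emph{Amer. J. Math.}, vol. 99, 1977.
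\bibitem{Tao} T. Tao, ``Sumset and inverse sumset theory for Shannon entropy,'' \emph{Combin. Probab. Comput.}, vol. 19, 2010.
\bibitem{LS} N. Lutz and D. M. Stull, ``Projection theorems using effective dimension,'' arXiv:1711.02124.
\bibitem{Sawyer} E. Sawyer, ``Families of plane curves having translates in a set of measure zero,'' \emph{Mathematika}, vol. 34, 1987.
\bibitem{Keich} U. Keich, ``On $L^p$ bounds for Kakeya's maximal functions and the Minkowski dimension in $\mathbb R^2$,'' \emph{Bull. London Math. Soc.}, vol. 31, 1999.
\bibitem{Fefferman} C. Fefferman, ``The multiplier problem for the ball,'' \emph{Ann. of Math.}, vol. 94, 1971.
\bibitem{Falconer} K. J. Falconer, ``Sets with prescribed projections and Nikodym sets,'' \emph{Proc. London Math. Soc.}, vol. 53, 1986.
\bibitem{HP} B. Hajek and M. Pursley, ``Evaluation of an achievable rate region for the broadcast channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 25, 1979.
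\bibitem{Renyi} A. R\'enyi, ``On the dimension and entropy of probability distributions,'' \emph{Acta Math. Acad. Sci. Hungar.}, vol. 10, 1959.
\end{thebibliography}
\end{document}
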